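\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,parskip,url}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prop}{Proposition}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill QED.\bigskip}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{On Limits of the Matrix Monge-Kantorovich Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
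\maketitle

\begin{abstract}
The Monge-Kantorovich (MK) problem has a matrix counterpart, in which the distance $W_2$ between two density matrices is the least action of a flow joining them. We study this distance as the size of the matrices tends to infinity. For every operator mean, and on any separable unital $C^*$-algebra, we prove strong duality, the dimension-free comparison $W_1\le W_2\le 7\sqrt{DW_1}$ with Connes' distance $W_1$ of diameter $D$, and a Gromov-Hausdorff stability theorem whose limit may be non-commutative. We then identify the classical limit. Take the Toeplitz quantization of a compact K\"ahler manifold, twisted by a vector bundle, and Hamiltonians whose Poisson brackets embed the manifold. Under a natural irreducibility condition, the matrix distance converges, uniformly over all states and at a power rate, to the transport distance between {\em matrix-valued measures}. In rank one this is the static MK distance of a Riemannian or sub-Riemannian metric.
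\end{abstract}

\section{Introduction}

The theory of \term{optimal mass transport}, founded by Monge and Kantorovich, compares two probability measures through the cheapest rearrangement of one into the other; see \cite{Villani}. Benamou and Brenier \cite{BB} showed that, for the quadratic cost, this \term{static} problem is equivalent to a \term{dynamic} one. The dynamic form makes sense for density matrices. Chen, Georgiou and Tannenbaum \cite{CGT} and Carlen and Maas \cite{CM} replaced the gradient by commutators with fixed matrices, and the product of density and velocity by an operator mean. For the arithmetic mean, Chen, Gangbo, Georgiou and Tannenbaum \cite{CGGT} proved that the resulting problem is dual to one for Hamilton-Jacobi subsolutions. Wirth \cite{WirthDual} did the same for the Carlen-Maas distance. Both papers propose an extension to infinite dimensions, where a distance had been constructed on tracial von Neumann algebras in \cite{Wirth}.

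The estimates of \cite{CGGT} depend on the size $n$ of the matrices. Yet it is only as $n\to\infty$ that the matrix problem can meet the problem it is named after. Classical Wasserstein spaces depend continuously on the underlying space \cite{LV}, and limits of transport on graphs were found in \cite{GM,GKM}. For matrices, convergence of the {\em order one} distance of Connes \cite{Connes} was proved by Rieffel \cite{RieffelSphere} for coadjoint orbits and by Latr\'emoli\`ere \cite{Lat} for quantum tori. For order two, the closest result is due to Cotler and Hern\'andez \cite{CH}. On flat phase space, with commutators taken with position and momentum, they show that the Carlen-Maas distance is within $O(\sqrt\hbar)$ of the classical distance between Husimi measures, a quantity of the kind proposed in \cite{ZS}. Their argument rests on translation symmetry.

In this paper we develop a theory of such limits which needs no symmetry, applies to every operator mean, and allows the limit to be non-commutative. We first extend the duality of \cite{CGGT} to $C^*$-algebras (Theorem~\ref{thm:duality}). We then prove that $W_2\le7\sqrt{DW_1}$ (Theorem~\ref{thm:compare}), so that the dynamic distance has the same topology and the same compactness theory as Connes' distance. Next, maps which intertwine two gradients up to an error $\ve$ are shown to preserve $W_2$ up to $O(\sqrt\ve)$ (Theorem~\ref{thm:stability}). This leads to the classical limit (Theorem~\ref{thm:main}). It holds on curved phase spaces, for degenerate families of Hamiltonians, and with internal degrees of freedom. It shows in particular that the second model of \cite{CGT}, the transport of matrix-valued densities, is the classical limit of the first.

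The main device is a small reservoir of mass, chosen by a minimax argument, through which any flow that is small in $W_1$ can be sent cheaply. Its construction follows the proof of Pietsch's domination theorem, and its role resembles that of the catalyst in quantum query algorithms \cite{BY}.

\section{Continuity equation \& transport structures}\label{sec:setup}

In this section, we recall the matrix problem and put it in a form that makes sense on any $C^*$-algebra. Let $L_1,\dots,L_N$ be Hermitian $n\times n$ matrices and set $\partial_k\lambda=i[L_k,\lambda]$. Up to the factor $i$, these are the components of the gradient $\nabla_L$ of \cite{CGT}. By \cite{KA}, the symmetric \term{operator means} are the functions
\[
\Lambda(a,b)=\int_0^1\Bigl(\frac{1-s}{a}+\frac sb\Bigr)^{-1}\nu(ds),
\]
where $\nu$ is a probability measure invariant under $s\mapsto1-s$. In an eigenbasis of a density matrix $\rho$, let $M_\rho$ multiply the $(j,l)$ entry of a matrix by $\Lambda(\rho_j,\rho_l)$. With $\langle X;Y\rangle=\trace(X^*Y)$, the matrix MK problem is
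\begin{equation}\label{eq:BB}
\inf_{\rho,v}\Bigl\{\int_0^1\sum_k\langle v_k;M_\rho v_k\rangle\,dt\;\Big|\;\dot\rho=\sum_k\partial_k^*M_\rho v_k,\;\;\rho(0)=\rho_0,\;\rho(1)=\rho_1\Bigr\}.
\end{equation}
The arithmetic mean gives the problem of \cite{CGGT}, and the logarithmic mean gives the tracial case of \cite{CM}.

Now let $\fA$ be a separable unital $C^*$-algebra. Its state space $\cD$ is compact and metrizable in the weak* topology. We write $\langle\rho;\lambda\rangle$ for the value of $\rho$ at $\lambda$, and $\Phi^*\rho=\rho\circ\Phi$ for a unital positive map $\Phi$. For Hermitian $b\in\fA$, and with $|y|^2=y^*y$, set
\begin{equation}\label{eq:Q}
Q_\rho(b):=\int_0^1\inf_{x\in\fA}\bigl\langle\rho;\,(1-s)|b+sx|^2+s|b-(1-s)x^*|^2\bigr\rangle\,\nu(ds).
\end{equation}
This is an instance of the functional calculus for forms of \cite{PW}. For matrices, minimizing entry by entry gives $Q_\rho(b)=\langle b;M_\rho b\rangle$. For the arithmetic mean, and for every mean when $\fA$ is commutative, $Q_\rho(b)=\langle\rho;b^2\rangle$.

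\begin{lemma}\label{lem:Q} The following hold:
\begin{enumerate}
\item[(i)] $Q_\rho$ is a quadratic form, and $\langle\rho;b\rangle^2\le Q_\rho(b)\le\langle\rho;b^2\rangle$.
\item[(ii)] $\rho\mapsto Q_\rho(b)$ is concave and upper semicontinuous.
\item[(iii)] If $\Phi$ is unital and completely positive, then $Q_\rho(\Phi b)\le Q_{\Phi^*\rho}(b)$.
\end{enumerate}
\end{lemma}
\begin{pf}
The partial infimum of a nonnegative quadratic form is a quadratic form. The upper bound in (i) comes from $x=0$, and the lower bound from $\langle\rho;|y|^2\rangle\ge|\langle\rho;y\rangle|^2$. The integrand in \eqref{eq:Q} is an infimum of continuous affine functions of $\rho$, so (ii) follows from Fatou's lemma. For (iii), use $\Phi x$ as a competitor and the Schwarz inequality $|\Phi y|^2\le\Phi|y|^2$.
\end{pf}

A \term{transport structure} on $\fA$ consists of a dense real subspace $\cV\ni I$ of the Hermitian elements and a function $\cE:\cD\times\cV\to[0,\infty)$ with two properties. First, each $\cE_\rho(\cdot)^{1/2}$ is a seminorm vanishing at $I$. Second, each $\rho\mapsto\cE_\rho(\lambda)$ is concave and upper semicontinuous. By Lemma~\ref{lem:Q}, derivations $\partial_1,\dots,\partial_N$ sending $\cV$ to Hermitian elements define a transport structure
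\begin{equation}\label{eq:energy}
\cE_\rho(\lambda)=\sum_kQ_\rho(\partial_k\lambda).
\end{equation}
The non-tracial distances of \cite{CM} and the graph distances of \cite{GM,GKM} also come from transport structures. We set
\[
\Lip\lambda:=\max_{\rho\in\cD}\cE_\rho(\lambda)^{1/2},\qquad
W_1(\rho_0,\rho_1):=\sup_{\Lip\lambda\le1}\langle\rho_1-\rho_0;\lambda\rangle .
\]
This is the distance of Connes and Rieffel \cite{Connes,RieffelMetrics}. Its diameter is at most $D$ exactly when $\inf_c\|\lambda-cI\|\le\frac D2\Lip\lambda$ on $\cV$. In the case \eqref{eq:energy}, writing $\|\partial\lambda\|=\max_k\|\partial_k\lambda\|$, Lemma~\ref{lem:Q}(i) gives for every mean
\begin{equation}\label{eq:lip}
\|\partial\lambda\|\le\Lip\lambda\le\sqrt N\,\|\partial\lambda\|.
\end{equation}

An integrable function $g\ge0$ is a \term{speed} of a weak* continuous path $\rho_t$ if
\begin{equation}\label{eq:speed}
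|\langle\rho_t-\rho_s;\lambda\rangle|\le\int_s^tg(\tau)\,\cE_{\rho_\tau}(\lambda)^{1/2}d\tau\qquad\hbox{for all } s<t,\;\lambda\in\cV .
\end{equation}
The \term{Wasserstein distance} is defined by $W_2(\rho_0,\rho_1)^2:=\inf\int_0^1g^2dt$, over paths from $\rho_0$ to $\rho_1$ and their speeds. Adding a small constant to $g$ and reparametrizing by arc length shows that $W_2$ is also the infimum of the length $\int g\,dt$. Thus $W_2$ is a metric, possibly taking the value $\infty$, and $W_1\le W_2$.

For positive definite matrices, Riesz representation identifies the least value of $g^2$ with the least integrand in \eqref{eq:BB}. Paths through singular matrices do not lower the infimum, since the action is convex and a path can be mixed with the straight segment. So $W_2^2$ is the value of \eqref{eq:BB}.

We use the \term{minimax theorem} in the following form \cite{Fan}. Suppose a real function is convex and lower semicontinuous in a variable ranging over a compact convex set, and concave in a variable ranging over a convex set. Then $\min\sup=\sup\min$.

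\section{Flows of states and strong duality}

A \term{test path} is a $C^1$ path $\lambda_t$ in a finite dimensional subspace of $\cV$. Given states $\rho_0,\rho_\ell$ and a Borel map $\rho:(0,\ell)\to\cD$, we put
\[
\cJ(\lambda):=\langle\rho_\ell;\lambda_\ell\rangle-\langle\rho_0;\lambda_0\rangle-\int_0^\ell\langle\rho_t;\dot\lambda_t\rangle\,dt .
\]

\begin{lemma}\label{lem:action} Suppose that, for every test path,
\begin{equation}\label{eq:action}
2\cJ(\lambda)-\int_0^\ell\cE_{\rho_t}(\lambda_t)\,dt\le A .
\end{equation}
Then $\rho$ agrees almost everywhere with a continuous path from $\rho_0$ to $\rho_\ell$ having a speed $g$ with $\int g^2\le A$. In particular $W_2(\rho_0,\rho_\ell)^2\le\ell A$. Conversely, a path with speed $g$ satisfies \eqref{eq:action} with $A=\int g^2$.
\end{lemma}
\begin{pf}
By homogeneity, \eqref{eq:action} means $\cJ(\lambda)^2\le A\int\cE_{\rho_t}(\lambda_t)dt$. Take $\lambda_t=\zeta(t)\lambda$ with $\zeta$ scalar. We see that $t\mapsto\langle\rho_t;\lambda\rangle$ has a $W^{1,2}$ representative with the prescribed boundary values. Applying this to a countable dense set of $\lambda$'s, and using the compactness of $\cD$, we obtain the continuous path.

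Denote the derivative of $\langle\rho_t;\lambda\rangle$ by $\dot\rho_t(\lambda)$, so that $\cJ(\lambda)=\int\dot\rho_t(\lambda_t)dt$. By density in $L^2$, \eqref{eq:action} extends to measurable $\lambda_t$ with finitely many values. Let $g^2$ be the essential supremum of the functions $2\dot\rho_t(\lambda)-\cE_{\rho_t}(\lambda)$, $\lambda\in\cV$. It is an increasing limit of maxima of finitely many of them, whence $\int g^2\le A$. Scaling $\lambda$ gives $|\dot\rho_t(\lambda)|\le g\,\cE_{\rho_t}(\lambda)^{1/2}$ almost everywhere, which is \eqref{eq:speed}.

Conversely, \eqref{eq:speed} gives this last inequality for almost every $t$, simultaneously for all $\lambda$ in a given finite dimensional subspace. Then \eqref{eq:action} follows from $2ab-b^2\le a^2$.
\end{pf}

We call a test path on $[0,1]$ a \term{subsolution} if
\[
h_\lambda(t,\rho):=\langle\rho;\dot\lambda_t\rangle+\tfrac12\cE_\rho(\lambda_t)\le0\qquad\hbox{for all }t\hbox{ and }\rho .
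\]
For the arithmetic mean this reads $\dot\lambda+\frac12\sum_k(\partial_k\lambda)^2\le0$, as in \cite{CGGT}. The next proof follows the minimax approach of \cite{CGGT}; see \cite{AES} for commutative spaces.

\begin{thm}[Strong duality]\label{thm:duality} For every transport structure and all states $\rho_0,\rho_1$,
\begin{equation}\label{eq:dual}
\tfrac12W_2(\rho_0,\rho_1)^2=\sup\bigl\{\langle\rho_1;\lambda_1\rangle-\langle\rho_0;\lambda_0\rangle\;\big|\;\lambda\hbox{ is a subsolution}\bigr\}.
\end{equation}
If this value is finite, the two states are joined by a path on $[0,1]$ with the constant speed $W_2(\rho_0,\rho_1)$.
\end{thm}
\begin{pf}
Let $j_0$ be the supremum. The converse part of Lemma~\ref{lem:action} gives $2j_0\le W_2^2$, so we may assume $j_0<\infty$. For a probability measure $\pi$ on $[0,1]\times\cD$ and a test path $\lambda$, set
\[
\mathcal L(\pi,\lambda):=\langle\rho_1;\lambda_1\rangle-\langle\rho_0;\lambda_0\rangle-\int h_\lambda\,d\pi .
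\]
The function $h_\lambda$ is upper semicontinuous, because $|\cE_\rho(\lambda_t)^{1/2}-\cE_\rho(\lambda_s)^{1/2}|\le\Lip(\lambda_t-\lambda_s)$. Hence $\mathcal L$ is affine and lower semicontinuous in $\pi$, and it is concave in $\lambda$. Since $\lambda_t-t(\max h_\lambda)I$ is a subsolution, $\min_\pi\mathcal L(\pi,\lambda)\le j_0$. By the minimax theorem, some $\pi$ satisfies $\mathcal L(\pi,\lambda)\le j_0$ for all $\lambda$.

The test paths $\zeta(t)I$ force the first marginal of $\pi$ to be Lebesgue measure. Disintegrate $\pi=dt\,\pi_t$ and let $\rho_t$ be the barycenter of $\pi_t$. Jensen's inequality yields \eqref{eq:action} with $A=2j_0$. We thus have a path with $\int g^2\le2j_0\le W_2^2\le(\int g)^2$. This proves \eqref{eq:dual} and shows that $g$ is constant.
\end{pf}

\section{Comparison with Connes' distance}

We begin by showing that a single state can carry any flow of finite $W_1$ size.

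\begin{lemma}\label{lem:dom} If $W_1(\rho_0,\rho_1)\le w<\infty$, there is a state $\sigma$ such that
\[
|\langle\rho_1-\rho_0;\lambda\rangle|\le w\,\cE_\sigma(\lambda)^{1/2}\qquad\hbox{for all }\lambda\in\cV .
\]
\end{lemma}
\begin{pf}
For each $\lambda$, the minimum over $\sigma$ of $2\langle\rho_1-\rho_0;\lambda\rangle-\cE_\sigma(\lambda)$ is at most $2w\Lip\lambda-(\Lip\lambda)^2\le w^2$. By the minimax theorem one $\sigma$ achieves this bound for all $\lambda$. It remains to scale $\lambda$.
\end{pf}

\begin{thm}\label{thm:compare} For every transport structure whose $W_1$-diameter is at most $D<\infty$,
\begin{equation}\label{eq:compare}
W_1\le W_2\le7\sqrt{D\,W_1}.
\end{equation}
\end{thm}
\begin{pf}
Let $w=W_1(\rho_0,\rho_1)$, which we may assume positive. Let $\sigma_1$ be given by Lemma~\ref{lem:dom} for the pair $(\rho_0,\rho_1)$. Inductively, let $\sigma_{j+1}$ be given by the same lemma for the pair $(\rho_0,\sigma_j)$, with the constant $D$. Put $\sigma=\sum_{j\ge1}2^{-j}\sigma_j$. Concavity and nonnegativity give $\cE_\sigma\ge\sum_j2^{-j}\cE_{\sigma_j}$. Therefore
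\[
|\langle\rho_1-\rho_0;\lambda\rangle|\le\sqrt2\,w\,\cE_\sigma(\lambda)^{1/2},\qquad
|\langle\sigma-\rho_0;\lambda\rangle|\le D\sum_{j\ge1}2^{-j}\cE_{\sigma_{j+1}}(\lambda)^{1/2}\le\sqrt2\,D\,\cE_\sigma(\lambda)^{1/2},
\]
and so $|\langle\sigma-\rho_1;\lambda\rangle|\le2\sqrt2\,D\,\cE_\sigma(\lambda)^{1/2}$.

For $\delta\in(0,1)$, consider the three straight segments
\[
\rho_0\;\longrightarrow\;(1-\delta)\rho_0+\delta\sigma\;\longrightarrow\;(1-\delta)\rho_1+\delta\sigma\;\longrightarrow\;\rho_1 .
\]
For any state $\rho$ we have $\cE_{(1-t)\rho+t\sigma}\ge t\cE_\sigma$. Thus the first segment, parametrized by $t\in[0,\delta]$, has speed $\sqrt2D/\sqrt t$ and length $2\sqrt2D\sqrt\delta$. Likewise, the second and third have lengths at most $\sqrt2w/\sqrt\delta$ and $4\sqrt2D\sqrt\delta$. For $\delta=w/(6D)$ the total is $4\sqrt3\sqrt{Dw}\le7\sqrt{Dw}$.
\end{pf}

The square root cannot be improved, as one sees by moving a small mass across an interval.

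\begin{cor}\label{cor:top} The following hold:
\begin{enumerate}
\item[(i)] $W_2$ metrizes the weak* topology if and only if $W_1$ does, that is, if and only if $(\fA,\Lip)$ is a compact quantum metric space in the sense of \cite{RieffelMetrics}.
\item[(ii)] A family of state spaces is Gromov-Hausdorff precompact for $W_2$ if and only if it is so for $W_1$.
\item[(iii)] In the case \eqref{eq:energy}, let $W_2$ and $D$ refer to the arithmetic mean, and $W_2^\Lambda$ to any other mean. Then $W_2\le W_2^\Lambda\le7\sqrt{ND\,W_2}$.
\end{enumerate}
\end{cor}
\begin{pf}
In (i) and (ii), either condition bounds the $W_1$-diameter, and then \eqref{eq:compare} shows that the two distances have the same topology and comparable covering numbers. For (iii), the first inequality follows from Lemma~\ref{lem:Q}(i). By \eqref{eq:lip} we have $W_1^\Lambda\le\sqrt N\,W_1$, and \eqref{eq:compare} gives the second.
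\end{pf}

\section{Stability of the Wasserstein distance}

A map between two algebras will carry a flow to a path that solves the continuity equation only approximately. We now correct such paths. The error changes with time, but after averaging in time one fixed reservoir absorbs it.

\begin{lemma}\label{lem:correct} Let the $W_1$-diameter be at most $D$, and let $0<\ve<1$ and $v\ge0$. Suppose a weak* continuous path on $[0,1]$ satisfies
\[
|\langle\rho_t-\rho_s;\lambda\rangle|\le v\int_s^t\bigl(\cE_{\rho_u}(\lambda)^{1/2}+\ve\Lip\lambda\bigr)du\qquad\hbox{for all }s<t,\;\lambda\in\cV .
\]
Then $W_2(\rho_0,\rho_1)\le(1+\sqrt\ve)v+14D\sqrt\ve$.
\end{lemma}
\begin{pf}
Extend the path by constants outside $[0,1]$. Put $\tau=\sqrt\ve$, $\ell=1+\tau$, and
\[
\hat\rho_t=\frac1\tau\int_{t-\tau}^t\rho_s\,ds,\qquad\rho^\sigma_t=(1-\ve)\hat\rho_t+\ve\sigma,\qquad t\in[0,\ell],\;\sigma\in\cD .
\]
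Thus $\hat\rho$ runs from $\rho_0$ to $\rho_1$. For a test path $\lambda$ on $[0,\ell]$, let
\[
\hat\lambda_s=\frac1\tau\int_s^{s+\tau}\lambda_t\,dt,\qquad A=\int_0^\ell\cE_{\hat\rho_t}(\lambda_t)\,dt,\qquad B_\sigma=\int_0^\ell\cE_\sigma(\lambda_t)\,dt,\qquad B=\max_\sigma B_\sigma .
\]
Convexity in $\lambda$ and concavity in $\rho$ give
\[
\int_0^1\cE_{\rho_s}(\hat\lambda_s)\,ds\le\int_0^\ell\frac1\tau\int_{t-\tau}^t\cE_{\rho_s}(\lambda_t)\,ds\,dt\le A,\qquad(\Lip\hat\lambda_s)^2\le B/\tau .
\]
The functional $\cJ$ of the path $\rho^\sigma$ does not depend on $\sigma$. By Fubini's theorem and the hypothesis,
\[
\cJ(\lambda)=(1-\ve)\int_0^1\dot\rho_s(\hat\lambda_s)\,ds\le(1-\ve)\,v\bigl(\sqrt A+\ve\sqrt{B/\tau}\bigr).
\]
Consequently
\[
\min_\sigma\bigl\{2\cJ(\lambda)-(1-\ve)A-\ve B_\sigma\bigr\}\le v^2+v^2\ve/\tau=\ell v^2 .
\]
The expression in braces is concave in $\lambda$, and convex and lower semicontinuous in $\sigma$. So one $\sigma$ achieves this bound for all $\lambda$. Since $\cE_{\rho^\sigma_t}\ge(1-\ve)\cE_{\hat\rho_t}+\ve\cE_\sigma$, Lemma~\ref{lem:action} gives $W_2(\rho_0^\sigma,\rho_\ell^\sigma)\le\ell v$. The endpoints of $\rho^\sigma$ are within $W_1$-distance $\ve D$ of $\rho_0$ and $\rho_1$. By Theorem~\ref{thm:compare}, they are within $W_2$-distance $7D\sqrt\ve$ of them.
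\end{pf}

\begin{thm}[Stability]\label{thm:stability} Let $(\fA,\cV,\cE)$ and $(\fA',\cV',\cE')$ be transport structures of $W_1$-diameter at most $D$, and let $0<\ve<1$. Let $T:\fA\to\fA'$ and $S:\fA'\to\fA$ be unital positive maps with $T\cV\subset\cV'$ and $S\cV'\subset\cV$. Suppose that, for all $\phi\in\cV$, $\lambda\in\cV'$ and all states $\mu$ of $\fA$, $\rho$ of $\fA'$,
\begin{align*}
\cE'_\rho(T\phi)^{1/2}&\le\cE_{T^*\rho}(\phi)^{1/2}+\ve\Lip\phi,&\|ST\phi-\phi\|&\le\ve D\Lip\phi,\\
\cE_\mu(S\lambda)^{1/2}&\le\cE'_{S^*\mu}(\lambda)^{1/2}+\ve\Lip\lambda,&\|TS\lambda-\lambda\|&\le\ve D\Lip\lambda .
\end{align*}
Then, for all states $\rho_0,\rho_1$ of $\fA'$ and $\mu$ of $\fA$,
\[
|W_2(\rho_0,\rho_1)-W_2(T^*\rho_0,T^*\rho_1)|\le35D\sqrt\ve,\qquad W_2(\mu,T^*S^*\mu)\le7D\sqrt\ve .
\]
\end{thm}
\begin{pf}
Join $\rho_0$ to $\rho_1$ with the constant speed $v=W_2(\rho_0,\rho_1)\le7D$. The image of this path under $T^*$ satisfies the hypothesis of Lemma~\ref{lem:correct}. Hence $T^*$ increases distances by at most $21D\sqrt\ve$, and by symmetry so does $S^*$. The two conditions on the right say that $S^*T^*$ and $T^*S^*$ move each state by at most $\ve D$ in $W_1$, and so by at most $7D\sqrt\ve$ in $W_2$. It follows that
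\[
W_2(\rho_0,\rho_1)\le W_2(S^*T^*\rho_0,S^*T^*\rho_1)+14D\sqrt\ve\le W_2(T^*\rho_0,T^*\rho_1)+35D\sqrt\ve .
\]
\end{pf}

Our first application has a limit with no classical part. Let $\fA_\theta$ be the rotation algebra, generated by unitaries with $u_2u_1=e^{2\pi i\theta}u_1u_2$. Write $u^a=u_1^{a_1}u_2^{a_2}$ and let $\tau$ be the canonical trace. The torus acts by $\alpha_gu^a=e^{ia\cdot g}u^a$, with generators $\partial_1,\partial_2$, which we define on the Hermitian polynomials.

For $p$ coprime to $n$, the $n\times n$ clock and shift matrices $U_1,U_2$ satisfy the same relation with $p/n$ in place of $\theta$. The group $G_n$ of $n$-torsion points of the torus acts on matrices by the same formula. Put $h=2\pi/n$, let $Z_j$ be a unitary implementing $\alpha_{he_j}$, and let $L_1,\dots,L_4$ be the real and imaginary parts of $Z_1/h$ and $Z_2/h$.

\begin{cor}\label{cor:tori} Take the arithmetic mean. As $n\to\infty$ and $p/n\to\theta$, the spaces of density matrices converge to the state space of $\fA_\theta$ in the Gromov-Hausdorff sense for $W_2$.
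\end{cor}
\begin{pf}
On matrices, $\cE_\rho(\lambda)=\frac12\sum_{j,\pm}\langle\rho;(\partial_j^\pm\lambda)^2\rangle$, where $\partial_j^\pm\lambda=\pm(\alpha_{\pm he_j}\lambda-\lambda)/h$. In both algebras $\|\alpha_g\lambda-\lambda\|\le C|g|\Lip\lambda$. Averaging over $g$ gives $\|\lambda-\tau(\lambda)I\|\le C\Lip\lambda$, where $\tau$ also denotes the normalized matrix trace. Fix $K<n/2$ and set, with $a,b$ ranging over $\{1,\dots,K\}^2$,
\[
T\phi=K^{-2}\sum_{a,b}\tau\bigl((u^a)^*\phi\,u^b\bigr)U^a(U^b)^*,\qquad S\lambda=K^{-2}\sum_{a,b}\tau\bigl((U^a)^*\lambda\,U^b\bigr)u^a(u^b)^* .
\]
These maps are unital and completely positive. Each sends the monomial of index $c$, $|c|_\infty<K$, to a multiple of the corresponding monomial, and annihilates the remaining ones. The multiplier tends to the Fej\'er coefficient $\prod_j(1-|c_j|/K)$.

Only finitely many Fourier coefficients are involved. Hence the maps $\partial_j^\pm T-T\partial_j$ and $\partial_jS-S\partial_j^\pm$ tend to zero in norm. Moreover, $TS$ and $ST$ differ by $o(1)$ from two successive averages of $\alpha_g$ against the Fej\'er kernel, over $G_n$ and over the torus respectively. The first moment of this kernel is $O(K^{-1}\log K)$. By the Schwarz inequality, Theorem~\ref{thm:stability} applies with $\ve=CK^{-1}\log K+o(1)$. Finally, let $K\to\infty$.
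\end{pf}

\section{Toeplitz matrices and a Poincar\'e-Wirtinger inequality}\label{sec:toeplitz}

In this section, we prove the estimates needed for the classical limit. Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $d$, with volume form $\omega^d/d!$. Let $\fL$ be a holomorphic Hermitian line bundle with curvature $-i\omega$, and $E$ a holomorphic Hermitian vector bundle of rank $q$. We use the Chern connections.

For a large integer $1/\hbar$, let $\sH$ be the space of holomorphic sections of $\fL^{1/\hbar}\otimes E$, let $n=\dim\sH$, and let $\Pi$ be the orthogonal projection of $L^2$ onto $\sH$. Denote by $e_z$ the evaluation of $s\in\sH$ at $z$. Put $\beta(z)=e_ze_z^*$ and $V_z=e_z^*\beta(z)^{-1/2}$, which is an isometry. The \term{Toeplitz map} and \term{Berezin symbol},
\[
T\phi=\Pi\phi\Pi,\qquad(S\lambda)(z)=V_z^*\lambda V_z,
\]
are unital completely positive maps between $\fA=C(M,\End E)$ and the matrices on $\sH$. The states of $\fA$ are the positive $\End E$-valued measures of total trace one, and $T^*\rho$ is the matrix-valued \term{Husimi measure} of $\rho$.

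For a real function $f$, define $X_f$ by $\omega(X_f,\cdot)=-df$, and set $\{f,g\}=X_fg$. Fix smooth real functions $f_1,\dots,f_N$ and smooth Hermitian sections $a_1,\dots,a_N$ of $\End E$. With $X_k=X_{f_k}$, we put
\begin{equation}\label{eq:L}
L_k=\hbar^{-1}Tf_k+Ta_k,\qquad\partial_k\lambda=i[L_k,\lambda],\qquad\partial_k\phi=\nabla_{X_k}\phi+i[a_k,\phi].
\end{equation}
From now on $\lambda$ denotes a Hermitian matrix and $\phi$ a smooth Hermitian section. Both algebras carry the structure \eqref{eq:energy}, for the same mean. For a word $\alpha=(k_1,\dots,k_l)$, write
\[
f_\alpha=X_{k_1}\cdots X_{k_{l-1}}f_{k_l},\qquad L_\alpha=\partial_{k_1}\cdots\partial_{k_{l-1}}L_{k_l}.
\]
We make two assumptions.
\begin{enumerate}
\item[(A1)] For some $r\ge1$, the Poisson brackets $F=(f_\alpha)_{|\alpha|\le r}$ form a smooth embedding of $M$.
\item[(A2)] A continuous section with $\partial_k\phi=0$ for all $k$, in the sense of distributions, is a constant multiple of $I$.
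\end{enumerate}
By (A1), the Lie brackets of the $X_k$ of length at most $r$ span the tangent spaces. Let $d_f(z,w)$ be the infimum of $\|u\|_{L^2(0,1)}$ over paths $\dot\gamma=\sum_ku_kX_k(\gamma)$ from $z$ to $w$. By \cite{NSW},
\begin{equation}\label{eq:NSW}
d_f\le C\dist^{1/r},
\end{equation}
where $\dist$ is the K\"ahler distance. In particular, (A2) is automatic when $q=1$. Throughout, $\hbar$ is small, $C$ denotes constants depending only on $M,\fL,E,f_k,a_k$, and
\[
\ve:=\hbar^{1/(2r)} .
\]

We use three standard facts, for which we refer to \cite[Theorems 1.5.5, 4.1.1, 7.4.1 and Lemma 7.2.4]{MM}; see also \cite{BMS}.
\begin{enumerate}
\item[(T1)] For every smooth section $\sigma$ of $\fL^{1/\hbar}\otimes E$, $\|(I-\Pi)\sigma\|\le C\sqrt\hbar\,\|\bar\partial\sigma\|$.
\item[(T2)] For fixed smooth sections $\psi,\psi'$ of $\End E$, the product $(T\psi)(T\psi')$ has a complete asymptotic expansion $\sum_j\hbar^jT\psi_j$ in operator norm, with $\psi_j$ smooth and $\psi_0=\psi\psi'$. For scalar functions, $\frac i\hbar[Tf,Tg]=T\{f,g\}+O(\hbar)$.
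\item[(T3)] For fixed smooth $\psi$, $(2\pi\hbar)^de_z(T\psi)e_z^*=\psi(z)+O(\hbar)$ in $C^1(M)$. Thus $(2\pi\hbar)^d\beta=I+O(\hbar)$ and $ST\psi=\psi+O(\hbar)$ in $C^1(M)$.
\end{enumerate}
Since the $f_k$ are scalar, (T2) and induction on the length give, for each fixed word,
\begin{equation}\label{eq:nested}
x_\alpha:=\hbar L_\alpha=Tf_\alpha+O(\hbar),\qquad[x_\alpha,x_{\alpha'}]=O(\hbar).
\end{equation}

Near any point $z$, the bundle $\fL$ has a holomorphic frame of norm $\exp O(\dist(z,\cdot)^2)$, uniformly in $z$. We thereby obtain holomorphic trivializations of $\fL^{1/\hbar}\otimes E$ whose distortion on the ball $B(z,R\sqrt\hbar)$ is bounded in terms of $R$. After rescaling, the interior estimates for $\bar\partial$ give, for $s\in\sH$ and smooth $\sigma$,
\begin{align}
|s(z)|+\sqrt\hbar\,|\nabla s(z)|&\le C\hbar^{-d/2}\|s\|_{L^2(B(z,\sqrt\hbar))},\label{eq:cauchy}\\
|\sigma(z)|&\le C\hbar^{-d/2}\|\sigma\|+C\sqrt\hbar\,\sup|\bar\partial\sigma| .\label{eq:pompeiu}
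\end{align}
Squaring and integrating \eqref{eq:cauchy} also gives $\|\nabla s\|\le C\hbar^{-1/2}\|s\|$.

\begin{lemma}\label{lem:comm} Let $H_\phi=(I-\Pi)\phi\Pi$ and $\mathcal R_k=\partial_kS-S\partial_k$. Then
\[
\|\partial_kT\phi-T\partial_k\phi\|\le C\|H_\phi\|,\qquad\|(\mathcal R_k\lambda)(z)\|\le C\|\lambda V_z\| .
\]
\end{lemma}
\begin{pf}
We drop the index $k$. Let $Z$ be the $(1,0)$ part of $X$, and $b=i\operatorname{div}Z$. Since $X$ preserves volume, $b$ is real and the operator
\[
P=\hbar^{-1}f-i\nabla_X+a-b
\]
is symmetric. For $s,s'\in\sH$ we have $\langle s',\nabla_Xs\rangle=Z\langle s',s\rangle$ pointwise. Integrating by parts gives $\Pi P\Pi=L$, which is Tuynman's identity \cite{Tuynman}. If $\bar Y$ is a $(0,1)$ vector field, the curvature of $\fL^{1/\hbar}$ cancels the derivative of $\hbar^{-1}f$, and
\[
\nabla_{\bar Y}(Ps)=-i\nabla_{[\bar Y,X]}s-iR^E(\bar Y,X)s+\bigl(\nabla_{\bar Y}(a-b)\bigr)s .
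\]
Thus $|\bar\partial Ps|\le C(|\nabla s|+|s|)$. Applying (T1), and then \eqref{eq:cauchy} and \eqref{eq:pompeiu}, we find that $H:=(I-\Pi)P\Pi$ satisfies
\begin{equation}\label{eq:H}
\|Hs\|\le C\|s\|,\qquad|(Hs)(z)|\le C\hbar^{-d/2}\|s\| .
\end{equation}
Since $i[P,\phi]=\partial\phi$, we have $\partial T\phi-T\partial\phi=i(H_\phi^*H-H^*H_\phi)$. This proves the first estimate.

For the second, set $c=\hbar^{-1}f-b$, a real scalar function. Then
\[
(\nabla_X+ia)s=iLs-ics+iHs .
\]
Regard $z\mapsto V_z^*=\beta(z)^{-1/2}e_z$ as a section with values in the linear maps on $\sH$. By \eqref{eq:H} and (T3),
\[
(\nabla_X+ia)V^*=iV^*L-icV^*+Y,\qquad\|Y_z\|\le C .
\]
We now differentiate $S\lambda=V^*\lambda V$. The terms containing $c$ cancel, and $\mathcal R\lambda=Y\lambda V+V^*\lambda Y^*$.
\end{pf}

Next we show that a Lipschitz matrix almost commutes with the coordinates $x_\alpha$ at the scale $\sqrt\hbar$. The error estimate below is the commutator scaling of product formulas; see \cite{Childs}.

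\begin{lemma}\label{lem:product} For $|\alpha|\le r$ and $u\in\mathbb R$,
\[
\bigl\|[\lambda,e^{iux_\alpha/\sqrt\hbar}]\bigr\|\le C(1+|u|)\bigl(\ve\|\partial\lambda\|+\hbar\|\lambda\|\bigr).
\]
\end{lemma}
\begin{pf}
By the group property we may assume $0\le u\le1$. Let $l=|\alpha|$ and $m=4r$. The free nilpotent Lie group of step $m$ on generators $Y_1,\dots,Y_N$ is generated by the subgroups $\exp(tY_k)$. So the exponential of the bracket $Y_\alpha$ is a finite product $\prod_j\exp(t_jY_{k_j})$. Applying dilations, $\exp(t^lY_\alpha)=\prod_j\exp(t\,t_jY_{k_j})$. Consider the unitary matrix
\[
U(t)=e^{-it^lL_\alpha}\prod_je^{it\,t_jL_{k_j}} .
\]
Its logarithmic derivative $U^{-1}\dot U$ is a sum of multiples of the $L_{k_j}$ and of $t^{l-1}L_\alpha$, each conjugated by some of the unitaries $e^{it\,t_jL_{k_j}}$.

Expand these conjugations by Taylor's formula one at a time, starting from the innermost, up to total order $m$. Conjugations are isometries, and nested commutators are $O(1/\hbar)$ by \eqref{eq:nested}. Hence the remainder is $O(t^m/\hbar)$. For $j<m$, the coefficient of $t^j$ is a universal Lie polynomial of degree $j+1$ in the $iL_k$. It vanishes, because it does so in the free nilpotent algebra. Thus $\|U(t)-I\|\le Ct^{m+1}/\hbar$.

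Choose $t^l=u\sqrt\hbar$. Then $t\le\ve$, and $e^{iux_\alpha/\sqrt\hbar}$ is within $C\hbar$ of the product. Each factor of the product commutes with $\lambda$ up to $Ct\|\partial\lambda\|$.
\end{pf}

\begin{thm}[Poincar\'e-Wirtinger inequality at the quantum scale]\label{thm:PW} For all small $\hbar$ and all Hermitian $\lambda$,
\[
\|\lambda\|\le C\bigl(\|S\lambda\|+\ve\|\partial\lambda\|\bigr).
\]
\end{thm}
\begin{pf}
Otherwise there is a sequence $\hbar\to0$ along which $\|\lambda\|=1$, $\|S\lambda\|\to0$ and $\ve\|\partial\lambda\|\to0$. Changing sign if necessary, take a unit vector $s$ with $\lambda s=s$.

We first replace $s$ by a localized vector, by measuring the coordinates $x_\alpha$, $|\alpha|\le r$, one after another. Let
\[
G_\alpha(p_\alpha)=(2\pi\hbar)^{-1/4}e^{-(x_\alpha-p_\alpha)^2/4\hbar},
\]
and let $G(p)$ be the product of these matrices in a fixed order. In an eigenbasis of $x_\alpha$ one checks that, for any matrix $A$,
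\begin{equation}\label{eq:measure}
\int G_\alpha AG_\alpha\,dp_\alpha=\mathbb E\bigl[e^{-iux_\alpha/\sqrt\hbar}Ae^{iux_\alpha/\sqrt\hbar}\bigr],\qquad\int(x_\alpha-p_\alpha)^2G_\alpha^2\,dp_\alpha=\hbar I,
\end{equation}
where $u$ is a centered Gaussian of variance $1/4$. In particular $\|G(p)s\|^2dp$ is a probability measure, and Lemma~\ref{lem:product} gives
\[
\int\langle G(p)s;\lambda G(p)s\rangle\,dp\to1 .
\]
By \eqref{eq:nested}, $\|[x_\alpha,e^{iux_{\alpha'}/\sqrt\hbar}]\|\le C|u|\sqrt\hbar$. Apply the first identity in \eqref{eq:measure} to the measurements that follow that of $x_\alpha$, and the second to that of $x_\alpha$ itself. We obtain
\[
\int\|(x_\alpha-p_\alpha)G(p)s\|^2dp\le C\hbar .
\]
By Markov's inequality there is a $p$ for which the unit vector $s'=G(p)s/\|G(p)s\|$ satisfies $\langle s';\lambda s'\rangle\ge1/2$ and $\sum_\alpha\|(x_\alpha-p_\alpha)s'\|^2\le C\hbar$. By (T1) and \eqref{eq:nested}, $\|f_\alpha s'-x_\alpha s'\|\le C\sqrt\hbar$, and so $\int|F-p|^2|s'|^2\le C\hbar$. Choose $z$ with $F(z)$ nearest to $p$. Since $F$ is an embedding,
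\begin{equation}\label{eq:local}
\int_M\dist(z,\cdot)^2|s'|^2\le C\hbar .
\end{equation}

Next, extend $\lambda$ by zero on $\sH^\perp$. Its integral kernel is $e_w\lambda e_{w'}^*$. Write $\hbar^de_w\lambda e_{w'}^*$ in the trivialization at $z$ described above, in holomorphic coordinates dilated by $\hbar^{-1/2}$. We obtain matrix-valued functions which are holomorphic in $(w,\bar w')$ and, by \eqref{eq:cauchy}, uniformly bounded on compact sets. They tend to zero on the diagonal $w=w'$, because $\|S\lambda\|\to0$. A function holomorphic in $(w,\bar w')$ that vanishes on the diagonal vanishes identically. By Montel's theorem, our functions therefore tend to zero locally uniformly.

Let $\chi$ be the indicator of $B(z,R\sqrt\hbar)$, a set of volume at most $CR^{2d}\hbar^d$. We have just shown that $\|\chi\lambda\chi\|\to0$ for each fixed $R$. With \eqref{eq:local},
\[
\tfrac12\le\langle s';\lambda s'\rangle\le\|\chi\lambda\chi\|+2\|(1-\chi)s'\|\le o(1)+C/R .
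\]
For large $R$ this is a contradiction.
\end{pf}

\begin{prop}\label{prop:linear} For all small $\hbar$ and all $k$,
\begin{align*}
\|\partial_kT\phi-T\partial_k\phi\|+\|ST\phi-\phi\|&\le C\ve\|\partial\phi\|,&\inf_c\|\phi-cI\|&\le C\|\partial\phi\|,\\
\|\partial_kS\lambda-S\partial_k\lambda\|+\|TS\lambda-\lambda\|&\le C\ve\|\partial\lambda\|,&\inf_c\|\lambda-cI\|&\le C\|\partial\lambda\| .
\end{align*}
\end{prop}
\begin{pf}
We first prove the estimates on the left with $|\cdot|_1:=\|\cdot\|+\|\partial\cdot\|$ in place of $\|\partial\cdot\|$.

Let $|\phi|_1\le1$. Embedding the bundle of Hermitian endomorphisms isometrically in a trivial one, we find fixed smooth Hermitian sections $\theta_j$ such that $\phi=\sum_j\phi_j\theta_j$ with $\phi_j=\trace(\phi\theta_j)$. Then $|X_k\phi_j|\le C$, so by \eqref{eq:NSW} the $\phi_j$ are bounded in the H\"older norm of exponent $1/r$. Mollifying them at the scale $\sqrt\hbar$ changes them by at most $C\ve$ and makes their $C^1$ norms at most $C\ve/\sqrt\hbar$. Hence (T1) gives $\|H_\phi\|\le C\ve$, and Lemma~\ref{lem:comm} gives $\|\partial_kT\phi-T\partial_k\phi\|\le C\ve$.

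Fix $z$ and put $\psi=\sum_j\phi_j(z)\theta_j$. Then $|\phi-\psi|\le C\dist(z,\cdot)^{1/r}$. The sections $\psi$, $\partial_k\psi$ and $|F-F(z)|^2$ lie in a bounded subset of a fixed finite dimensional space, so (T3) applies to them uniformly. Applied to the last one, it shows that the unit vectors in the range of $V_z$ satisfy \eqref{eq:local}. By H\"older's inequality,
\begin{equation}\label{eq:freeze}
\|T(\phi-\psi)V_z\|\le C\ve .
\end{equation}
Since $ST\psi(z)=\phi(z)+O(\hbar)$, we get $\|ST\phi-\phi\|\le C\ve$. Moreover, by (T1), (T3) and Lemma~\ref{lem:comm},
\[
\mathcal R_kT\psi=\partial_kST\psi-ST\partial_k\psi+O(\sqrt\hbar)=O(\sqrt\hbar).
\]
Together with \eqref{eq:freeze} and Lemma~\ref{lem:comm}, this gives $\|\mathcal R_kT\phi\|\le C\ve$.

Now let $|\lambda|_1\le1$ and $\phi=S\lambda$. By Lemma~\ref{lem:comm}, $|\phi|_1\le C$ and $|T\phi|_1\le C$. Also $\|S(\lambda-T\phi)\|=\|\phi-ST\phi\|\le C\ve$. Theorem~\ref{thm:PW} therefore yields $\|\lambda-T\phi\|\le C\ve$. Consequently
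\[
\|\mathcal R_k\lambda\|\le C\|\lambda-T\phi\|+\|\mathcal R_kT\phi\|\le C\ve .
\]

We turn to the estimates on the right. If the one for sections failed, the H\"older bound and the Arzel\`a-Ascoli theorem would give a continuous section, not a constant multiple of $I$, annihilated by every $\partial_k$. This contradicts (A2). For a matrix $\lambda$, we may therefore subtract a scalar so that
\[
\|S\lambda\|\le C\|\partial S\lambda\|\le C\|\partial\lambda\|+C\ve|\lambda|_1 .
\]
Theorem~\ref{thm:PW} then gives $\|\lambda\|\le C\|\partial\lambda\|+C\ve\|\lambda\|$, and the last term is absorbed for small $\hbar$. Finally, the left sides in the statement do not change when a scalar is subtracted. So $|\cdot|_1$ may be replaced by $\|\partial\cdot\|$.
\end{pf}

\section{The classical limit}

We can now state and prove the convergence of the matrix problem defined by \eqref{eq:L}.

\begin{thm}[Classical limit]\label{thm:main} Assume (A1) and (A2). There are constants $C$ and $\hbar_0>0$, independent of the operator mean, such that the following hold for $\hbar\le\hbar_0$.
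\begin{enumerate}
\item[(i)] For all density matrices $\rho_0,\rho_1$ on $\sH$,
\[
\bigl|W_2(\rho_0,\rho_1)-W_2(T^*\rho_0,T^*\rho_1)\bigr|\le C\hbar^{1/(4r)} .
\]
\item[(ii)] Every state $\mu$ of $C(M,\End E)$ satisfies $W_2(\mu,T^*S^*\mu)\le C\hbar^{1/(4r)}$. Thus the two state spaces are within Gromov-Hausdorff distance $C\hbar^{1/(4r)}$.
\item[(iii)] If $q=1$, then for every mean the limit is the static MK distance:
\[
W_2(\mu_0,\mu_1)^2=\min_\pi\int_{M\times M}d_f(z,w)^2\,\pi(dz,dw),
\]
where $\pi$ ranges over the couplings of $\mu_0$ and $\mu_1$.
\end{enumerate}
\end{thm}
\begin{pf}
By Proposition~\ref{prop:linear} and \eqref{eq:lip}, both $W_1$-diameters are bounded by a constant $D\ge1$. By the same proposition and Lemma~\ref{lem:Q},
\[
\Bigl(\sum_kQ_\rho(\partial_kT\phi)\Bigr)^{1/2}\le\Bigl(\sum_kQ_\rho(T\partial_k\phi)\Bigr)^{1/2}+C\ve\Lip\phi\le\cE_{T^*\rho}(\phi)^{1/2}+C\ve\Lip\phi,
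\]
and similarly for $S$. Hence Theorem~\ref{thm:stability} applies with $C\ve$ in place of $\ve$. This proves (i) and (ii).

For (iii), we have $\cE_\mu(\phi)=\int\sum_k(X_k\phi)^2d\mu$. Differentiating a subsolution along a path $\dot\gamma=\sum_ku_kX_k$ shows that $\phi_1(w)-\phi_0(z)\le\frac12d_f(z,w)^2$. So $W_2^2$ is at most the static cost, by Theorem~\ref{thm:duality}.

Conversely, let $\mu_t$ be a path with constant speed $W_2$. Lemma~\ref{lem:action} and Riesz representation give Borel functions $u_k$ such that
\[
\partial_t\mu+\operatorname{div}\Bigl(\mu\sum_ku_kX_k\Bigr)=0,\qquad\int_0^1\!\!\int|u|^2d\mu_t\,dt\le W_2^2 .
\]
Apply the superposition principle \cite[Theorem 8.2.1]{AGS} in the Euclidean space containing $F(M)$. It provides a probability measure on integral curves of $\sum_ku_kX_k$ whose time marginals are the $\mu_t$. The law of the two endpoints is a coupling of cost at most $W_2^2$.
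\end{pf}

No regularity, rank or localization is required of the density matrices. As in \cite{LV}, geodesics and lower Ricci bounds then pass to the limit. Let $\Ent$ denote the relative entropy, and let $\mathfrak m$ be the normalized trace $\phi\mapsto(q\operatorname{vol}M)^{-1}\int\trace\phi$.

\begin{cor} Assume (A1) and (A2), and consider a sequence $\hbar\to0$.
\begin{enumerate}
\item[(i)] If $\rho^\hbar_t$ are geodesics, then $T^*\rho_t^\hbar$ converges uniformly, along a subsequence, to a geodesic of matrix-valued measures.
\item[(ii)] Suppose that any two density matrices are joined by a geodesic along which $\Ent(\cdot\,|\,I/n)$ is $K$-convex, with $K$ independent of $\hbar$. Then the same is true of $\Ent(\cdot\,|\,\mathfrak m)$ in the limit space.
\end{enumerate}
\end{cor}
\begin{pf}
By the H\"older bound and Proposition~\ref{prop:linear}, the Lipschitz ball of the limit is totally bounded modulo scalars. So $W_1$, and by Corollary~\ref{cor:top} also $W_2$, metrizes the weak* topology. Then (i) follows from Theorem~\ref{thm:main} and the Arzel\`a-Ascoli theorem.

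For (ii), (T3) gives $T^*(I/n)\le(1+o(1))\mathfrak m$ and $S^*\mathfrak m\le(1+o(1))I/n$. By monotonicity of the relative entropy \cite{OP}, neither $T^*$ nor $S^*$ increases the entropy by more than $o(1)$. Given $\mu_0,\mu_1$, join $S^*\mu_0$ to $S^*\mu_1$ by a geodesic as in the hypothesis. We conclude by (i) and the weak* lower semicontinuity of the relative entropy.
\end{pf}

\begin{remark} Take $q=1$. By Nash's theorem, any Riemannian metric on $M$ arises with $r=1$: one embeds $M$ isometrically for the metric obtained from its inverse by lowering indices with $\omega$. On the sphere, the coordinate functions make the $L_k$ multiples of the spin matrices. Three of them give the round metric, and two give the Grushin sphere, with $r=2$.

Next take $E$ trivial. Suppose that for each $k$ either $a_k=0$, or $f_k=0$ and $a_k$ is constant. Then (A2) says that the $a_k$ have trivial commutant. The limit is the measure-valued form of the problem for matrix-valued densities in \cite{CGT}; see also \cite{BV}. General $E$ and $a_k$ couple that problem to a gauge field.
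\end{remark}

\begin{remark} H\"ormander's condition on the $X_k$ cannot replace (A1). On the square torus, with $\fL$ of degree one and $E$ the trivial line bundle, take the functions $\cos4\pi x$, $\sin4\pi x$, $\cos2\pi y$, $\sin2\pi y$, and $a_k=0$. The $X_k$ span every tangent space. However, when $1/\hbar$ is even, translation by $(1/2,0)$ lifts to a non-scalar unitary commuting with all the $L_k$. Some density matrices are then at infinite distance, although the classical diameter is finite.
\end{remark}

\section{Conclusions and further research}

We have shown that the dynamic formulation of matrix transport extends, with its duality, to all separable unital $C^*$-algebras. It is controlled by Connes' distance with a universal constant, and it is stable as the dimension grows. Its limits include the static MK problem on Riemannian and sub-Riemannian manifolds, the transport of matrix-valued measures, and transport on the rotation algebras.

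Several questions remain. We do not claim that the exponent $1/(4r)$ is optimal. A square root is lost in passing from $W_1$ to $W_2$, and in the flat scalar case of \cite{CH} the error is $O(\sqrt\hbar)$. We have also not determined the limit when the Poisson brackets fail to separate points. The last remark suggests that coherence between distant points may then survive, so that a non-commutative limit would arise from purely scalar data.

\end{document}
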